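# Exceptional sets for projections and radial slices are null in the critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $t\in(1,2)$, and let $B\subset\mathbb R^2$ be a Borel set with $\mathcal H^t(B)>0$. We show that for $\mathcal H^{2-t}$ almost every $x\in\mathbb R^2$, positively many lines through $x$ meet $B$ in a set of Hausdorff dimension at least $t-1$. In particular, the exceptional set in Falconer's projection theorem has zero $(2-t)$-dimensional Hausdorff measure. Both statements fail for every regular gauge function which is large compared with $r^{2-t}$.

The $L^2$ estimates behind the known dimension bounds are sharp at each single scale, and their sum diverges at the endpoint. Our main tool says that they cannot be sharp at many scales simultaneously.

## 1. Introduction

### 1.1. Background on projections and slices

Fix $t\in(1,2)$ and a Borel set $B\subset\mathbb R^2$ with $\mathcal H^t(B)>0$. Marstrand [Mar] proved that almost every orthogonal projection $\pi_\theta(B)$ has positive length. He also proved that, for almost every $\theta$,
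$$\mathcal H^1(\{r:\dim_{\rm H}(B\cap\pi_\theta^{-1}\{r\})\ge t-1\})>0.\tag{1.1}$$
In 1982, Falconer [Fa1] bounded the exceptions to the first statement:
$$\dim_{\rm H}\{\theta:\mathcal H^1(\pi_\theta(B))=0\}\le 2-t.\tag{1.2}$$
Lattice constructions of the type introduced by Kaufman and Mattila [KM] show that $2-t$ cannot be lowered, see [Mat, Example 5.13]. Orponen [O1] obtained the same bound for the exceptions to (1.1) when $\dim_{\rm H}B>t$. See [Bu] for later work on slices, and [Fa2] for a survey.

The corresponding property for the radial projections $\pi_x(z)=(z-x)/|z-x|$ is
$$\mathcal H^1(\{e\in S^1:\dim_{\rm H}(B\cap\pi_x^{-1}\{e\})\ge t-1\})>0.\tag{1.3}$$
Mattila and Orponen [MO] showed that the points $x$ failing (1.3) form a set of dimension at most $1$. The radial version of (1.2) was proved in [O2, O3]. Finally, Orponen [O4] showed that if $\dim_{\rm H}B>t$, then (1.3) fails only on a set of dimension at most $2-t$. He asked in [O4, Remark 1.6] whether $\mathcal H^t(B)>0$ is enough.

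### 1.2. The endpoint problem

These exceptional set estimates rest on energy integrals, and they need some room in the exponents. They do not decide whether a set of positive $\mathcal H^t$ measure can have an exceptional set of positive $\mathcal H^{2-t}$ measure. We show that it cannot.

**Theorem 1.1.** *Let $t\in(1,2)$, and let $B\subset\mathbb R^2$ be a Borel set with $\mathcal H^t(B)>0$. Then (1.3) holds for $\mathcal H^{2-t}$ almost every $x\in\mathbb R^2$.*

This answers the question in [O4], and replaces the dimension bound by a measure bound. Now apply the theorem to the image of a compact subset of $B$ under a projective map which takes the line at infinity to an ordinary line. This gives the following.

**Corollary 1.2.** *Under the same hypotheses, (1.1) holds for $\mathcal H^{2-t}$ almost every $\theta$. In particular,*
$$\mathcal H^{2-t}(\{\theta:\mathcal H^1(\pi_\theta(B))=0\})=0.$$

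To our knowledge, even the last statement is new. The gauge $r^{2-t}$ is exactly the right one:

**Theorem 1.3.** *Let $t\in(1,2)$. Let $\Phi$ be a gauge function such that $\Phi(r)/r$ is non-increasing and $\Phi(r)/r^{2-t}\to\infty$ as $r\to0$. Then there is a compact set $B$ with $\mathcal H^t(B)>0$ and $\mathcal H^\Phi(\{\theta:\mathcal H^1(\pi_\theta(B))=0\})=\infty$.*

A projective map again transfers this to radial projections.

**Remark.** Kaufman's theorem [Ka] also has an exceptional set of zero Hausdorff measure. Its conclusion concerns only the dimension of the projections, so an $\epsilon$ may be lost in the proof. No such loss is possible here. For a related endpoint statement which is false, see [Ve]. We treat only the plane. Our method says nothing about $t=1$, where Marstrand's question on the visibility of purely unrectifiable sets (see [O3]) remains open.

### 1.3. An endpoint incidence estimate

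The result behind Theorem 1.1 concerns Frostman measures.

**Theorem 1.4.** *Let $t\in(1,2)$, and let $\mu$ be a finite Borel measure on $\mathbb R^2$ with $\mu(B(z,r))\le r^t$ for all $z$ and $r$. Then $\pi_x\mu\ll\mathcal H^1$ for $\mathcal H^{2-t}$ almost every $x\in\mathbb R^2$.*

The proof is quantitative. Let $\nu$ be a $(2-t)$-Frostman measure whose support is separated from that of $\mu$, as in Section 2.2. Let $\tilde\nu$ be the measure on lines obtained by choosing $x$ according to $\nu$, and then a random line through $x$. Let $R_\delta\mu$ be the part of the $X$-ray transform of $\mu$ at frequency $1/\delta$. We prove that
$$\sum_{k\ge0}\int|R_{2^{-k}}\mu|\,d\tilde\nu\lesssim_t1.\tag{1.4}$$
The incidence inequality of [O4] assumes finite energies. In (1.4) both energies may be infinite.

### 1.4. Proof ideas and challenges

The high-low method [GSW, FR], or equivalently the smoothing of the $X$-ray transform, bounds each term of (1.4) by a constant. Lattices show that a single term can be this large. For that to happen, however, $\mu$ and $\nu$ must both come close to their Frostman bounds at that scale. We call such a scale *dense*. Theorem 3.1 says that after $n$ dense scales, for either measure, the bound improves to $\exp(-n^c)$. The dense scales may be arbitrarily sparse, and they may vary from point to point. Results which lose a factor $\delta^{-\epsilon}$, or even $\log(1/\delta)$, are therefore of no use.

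The gain arises as follows. Fix a line, cut $\mu$ into squares, and add up the sizes of their contributions to $R_\delta\mu$ near the line. This sum decreases when squares are merged. Hence at most of the $n$ dense scales it hardly decreases at all, which means that the contributions are almost perfectly in phase.

At a dense scale, the slice of $\mu$ is sparse on the coarser side and spread out on the finer side. For such a slice, the lines with almost perfect alignment carry only a small part of the $L^2$ norm. So $R_\delta\mu$ splits into a part with smaller $L^2$ norm and a part with smaller amplitude, and the splitting can be iterated.

The estimate for aligned lines (Lemma 4.1) uses the subadditivity of $(1-|\hat\tau|^2)^{1/2}$, an idea familiar from the work of Halász [Ha] on concentration functions. That Cantor structure at many scales improves a trivial $L^2$ bound is the theme of the fractal uncertainty principle [DZ, BD]. Those results assume regularity at all scales, and we do not use them.

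**Notation.** We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $t$ (or on $\alpha$). The mass of a measure is $\|\mu\|$, the side of a square $Q$ is $r_Q$, and $q$ ranges over dyadic $\delta$-squares. For a function $f$ on $\mathbb R$, we put $f_\delta=\delta^{-1}f(\cdot/\delta)$. The *spectrum* of a function is the support of its Fourier transform.

## 2. Estimates for the $X$-ray transform

### 2.1. Points, lines and heights

For $z=(u,v)$ and $\ell=(a,b)$, put
$$[z,\ell]=u+a+vb.$$
We identify $\ell$ with the line $\{z:[z,\ell]=0\}$, and we call $v$ the *height* of $z$. The bracket is symmetric, so points and lines can exchange roles.

Let $\omega(c)=(1+|c|)^{-10}$. Fix an even Schwartz function $\varphi$ with $\mathbf 1_{[-1,1]}\le\hat\varphi\le\mathbf 1_{[-2,2]}$, and let $\psi=\varphi_1-\varphi_2$. For measures $\mu$ on points and $\Lambda$ on lines, define
$$\rho_\delta\mu(\ell)=\int\omega_\delta([z,\ell])\,d\mu(z),\qquad R_\delta\mu(\ell)=\int\psi_\delta([z,\ell])\,d\mu(z),$$
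$$\mathcal B_\delta(\mu,\Lambda)=\sup_{|\phi|\le1}\int|R_\delta(\phi\mu)|\,d\Lambda.$$
The quantity $\mathcal B_\delta$ is symmetric. It is monotone and subadditive in each measure.

A bounded function $F(a,b)$ *has heights in* an interval $J$ if its spectrum lies in
$$\{(\xi,v\xi):\tfrac14\le\delta|\xi|\le4,\ v\in J\}.$$
Let $Q$ be a square with $r_Q\ge\delta$, and let $\mu$ be a measure on $Q$. We say that $F$ is *adapted to* $(Q,\mu)$ if $|F|\le\rho_\delta\mu$ and $F$ has heights within $5r_Q$ of those of $Q$. For $|\phi|\le1$, a small constant multiple of $R_\delta(\phi\mu)$ is adapted to $(Q,\mu)$.

Fix a smooth $\chi$ with $\mathbf 1_{[-2,2]}\le\chi\le\mathbf 1_{[-3,3]}$, and let $\langle F,F'\rangle=\iint F\overline{F'}\chi(b)\,da\,db$. We write $\|F\|_*$ for the norm in $L^2(\{|b|\le2\})$.

**Lemma 2.1.** *Let $F,F'$ be adapted to $(Q,\mu)$ and $(Q',\mu')$, and suppose that $d=\operatorname{dist}(Q,Q')\ge1000\max\{r_Q,r_{Q'}\}$. Then*
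$$|\langle F,F'\rangle|\lesssim\delta^{-1}\|\mu\|\|\mu'\|(d/\delta)^{-8}.$$

*Proof.* The function $b\mapsto\int F\overline{F'}\,da$ is bounded by $C\delta^{-1}\|\mu\|\|\mu'\|$. If the heights of the centres differ by at least $d/10$, its spectrum is at distance $\gtrsim d/\delta$ from the origin. The claim then follows from the smoothness of $\chi$. Otherwise $|[z,\ell]-[z',\ell]|\ge d/2$ for $z\in Q$, $z'\in Q'$ and $|b|\le3$. The claim then follows from the decay of $\omega$. ∎

Applying the lemma to $\delta$-squares gives, for $|\phi|\le1$,
$$\|R_\delta(\phi\mu)\|_*^2\lesssim\delta^{-1}\sum_q\mu(q)^2.\tag{2.1}$$
If $F$ has spectrum in $B(0,C/\delta)$, then $|F|$ is dominated by its convolution with a rapidly decaying kernel at scale $\delta$. So for $\Lambda$ on $[-1,1]^2$,
$$\int|F|\,d\Lambda\lesssim\delta^{-1}\Big(\sum_q\Lambda(q)^2\Big)^{1/2}\|F\|_*+\delta^2\|F\|_\infty\|\Lambda\|.\tag{2.2}$$
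Together these give the standard single-scale bound for measures on $[-1,1]^2$:
$$\mathcal B_\delta(\mu,\Lambda)^2\lesssim\delta^{-3}\sum_q\mu(q)^2\sum_q\Lambda(q)^2.\tag{2.3}$$

We also need the incidence inequality of [O4]. Let $I^\delta_t(\mu)=\iint(\delta+|z-z'|)^{-t}d\mu\,d\mu$.

**Theorem 2.2** (Orponen). *For $t\in(1,2)$, $\delta\in(0,1]$, and finite measures $\mu,\Lambda$ on $[-10,10]^2$,*
$$(\mu\times\Lambda)\{|[z,\ell]|\le\delta\}\lesssim\delta\sqrt{I_t^\delta(\mu)\,I^\delta_{3-t}(\Lambda)}.$$

This is [O4, Theorem 1.7], applied to the measures mollified at scale $\delta$, after a dilation and a bi-Lipschitz change of the line parameters.

### 2.2. Pencils of lines

Put $\alpha=t-1$ and $s=2-t=1-\alpha$. In this subsection and in Sections 3.1–3.3, the measures $\mu,\nu$ are in *standard position*:
$$\operatorname{spt}\mu\subset[-\tfrac15,\tfrac15]\times[\tfrac12,1],\qquad\operatorname{spt}\nu\subset[-\tfrac15,\tfrac15]\times[-\tfrac12,0],$$
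$$\mu(B(z,r))\le r^t,\qquad\nu(B(x,r))\le r^s.$$
The lines through $x=(u_x,v_x)$ are $\ell_x(b)=(-u_x-v_xb,\,b)$. For $\nu'\le\nu$, let $\tilde\nu'$ be the image of $\nu'\times db|_{[-1,1]}$ under $(x,b)\mapsto\ell_x(b)$. If $z$ has height in $[\frac12,1]$ and $x\in\operatorname{spt}\nu$, then
$$|\{b:|[z,\ell_x(b)]-c|\le\epsilon\}|\le4\epsilon,\qquad c\in\mathbb R,\ \epsilon>0.\tag{2.4}$$

For $j\ge0$, define densities on $\operatorname{spt}\mu$, $\operatorname{spt}\nu$ and $\operatorname{spt}\tilde\nu$ by
$$\theta_j(z)=2^{jt}\mu(B(z,2^{-j})),\qquad\theta_j(x)=2^{js}\nu(B(x,2^{-j})),$$
$$\theta_j(\ell)=2^{js}\nu\{x:|[x,\ell]|\le2^{1-j}\}.$$
Note that $\theta_j(\ell_x(b))\ge\theta_j(x)$. The set of $b\in[-1,1]$ with $|[x',\ell_x(b)]|\le\epsilon$ has length $\lesssim\epsilon/(\epsilon+|x-x'|)$. So Minkowski's inequality gives
$$\|\theta_j(\ell_x(\cdot))\|_{L^p(-1,1)}\lesssim\sum_{i\le j}2^{-(j-i)(1/p-s)}\theta_i(x),\qquad p\ge1.\tag{2.5}$$
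Let $\theta_j^*(x)$ denote the sum on the right when $p=1$.

If $\delta=2^{-k}$, then $\tilde\nu(q)\le\delta^{1+s}\theta_k(\ell)$ for $\ell\in q$. Hence (2.3)–(2.5) give, for $\mu'\le\mu$ and $\nu'\le\nu$,
$$\mathcal B_\delta(\mu',\tilde\nu')\lesssim\min\Big\{\|\mu'\|\|\nu'\|,\ \Big(\int\theta_k\,d\mu'\int\theta_k^*\,d\nu'\Big)^{1/2}\Big\}.\tag{2.6}$$

Let $U_k(\ell)=\sum_{j\le k}\theta_j(\ell)$.

**Lemma 2.3.** *Let $\delta=2^{-k}$ and $P,V\ge1$. Let $\mu'\le\mu$ and $\nu'\le\nu$ be carried by points where $\sum_{j\le k}\theta_j\le P$. Let $\Lambda_0$ and $\Lambda_1$ be the restrictions of $\tilde\nu'$ to $\{U_k\le V\}$ and $\{U_k>V\}$. Let $r\in[\delta,1]$.*

*(a) We have $\int\rho_\delta\mu'\,d\Lambda_1\lesssim P^CV^{-c}$, where $c,C>0$ depend only on $t$.*

*(b) If $S$ lies in a horizontal strip of width $r$, then $\int\rho_\delta(\mu'|_S)^2\,d\Lambda_0\lesssim PVr^\alpha\mu'(S)$.*

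*(c) If $S$ is a set of lines whose coordinates $b$ lie in an interval of length $r$, then $\rho_\delta(\Lambda_0|_S)\lesssim Vr^s$ on $\operatorname{spt}\mu$.*

*Proof.* The kernel $\omega_\delta$ is dominated by a summable combination of translates of $\delta^{-1}\mathbf 1_{[-\delta,\delta]}$. So we may use the latter kernel, provided that we allow horizontal translates of $\mu$.

(a) We have $I_t^\delta(\mu')\lesssim P$ and $I^\delta_{1+s}(\Lambda_1)\lesssim\int U_k\,d\Lambda_1$. Fix $p\in(1,1/s)$. By (2.5), $\int U_k^p\,d\tilde\nu'\lesssim P^p$, so $\int U_k\,d\Lambda_1\lesssim P^pV^{1-p}$. Apply Theorem 2.2.

(b) Cut the strip into $r$-squares. A $\delta$-tube with $|b|\le1$ meets $O(1)$ of them, so we may assume that $S$ lies in one square. Fix $z_0\in S\cap\operatorname{spt}\mu$, and rescale by
$$z\mapsto(z-z_0)/r,\qquad\ell\mapsto([z_0,\ell]/r,\ b).$$
This divides the bracket by $r$. Only lines with $|[z_0,\ell]|\le3r$ matter.

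The image of $\mu'|_S$ has $I_t^{\delta/r}\lesssim r^tP\mu'(S)$. By (2.4), the image of $\Lambda_0$ gives mass $\lesssim r\epsilon\,\nu\{|[x,\ell]|\le3\epsilon\}$ to the $\epsilon$-disc around the image of $\ell$. Its truncated potential of order $1+s$ is therefore $\lesssim rV$ almost everywhere. By Schur's test, the image of $\phi\Lambda_0$ has $I_{1+s}^{\delta/r}\lesssim rV\int\phi^2d\Lambda_0$ for every $\phi\ge0$. Theorem 2.2 at scale $\delta/r$ and duality give the bound $r^{-2}\cdot r^tP\mu'(S)\cdot rV$.

(c) Fix $z$. The lines $\ell\in S$ with $|[z,\ell]|\le\delta$ and $U_k(\ell)\le V$ are within $O(r)$ of each other. So the points $x$ on them have $\nu$ measure $\lesssim Vr^s$. Now use (2.4). ∎

## 3. Discretising the main theorem

For a square $Q$, let $Q^{(c)}$ be the set of lines $\ell$ such that $|[z,\ell]|\le cr_Q$ for some $z\in Q$. In the next theorem, $\delta$ may be arbitrarily small in terms of $N$.

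**Theorem 3.1.** *Let $\alpha\in(0,1)$ and $\kappa=\min\{\alpha,1-\alpha\}/100$. There is $A_0=A_0(\alpha)$ such that the following holds for all large integers $\lambda$. Let $N=2^\lambda$, $\lambda^{A_0}\le n\le N$ and $\delta\in2^{-\mathbb N}$. Let $\mu,\Lambda$ be measures on $[-1,1]^2$ of mass at most $2$. Let $\mathcal F$ be a finite family of dyadic squares with sides in $[\delta,1]$. Assume the following.*

**(H1)** *For all $\delta$-squares $q$ and all $c\in\mathbb R$,*
$$\mu(q)\le N^\kappa\delta^{1+\alpha},\quad\Lambda(q)\le N^\kappa\delta^{2-\alpha},\quad(\mu\times\Lambda)\{|[z,\ell]-c|\le\delta\}\le N^\kappa\delta.$$

**(H2)** *If the Borel sets $S$ are disjoint, and each lies in a horizontal strip of width $r_S\in[\delta,1]$, then $\sum_Sr_S^{-\alpha}\int\rho_\delta(\mu|_S)^2\,d\Lambda\le N^\kappa$.*

**(H3)** *$\sum_{Q\in\mathcal F}r_Q^\alpha\,\Lambda(Q^{(3)})\le N^\kappa$.*

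**(H4)** *For $\mu$ almost every $z$, at least $n$ squares of $\mathcal F$ contain $z$. Moreover, there are at most $n\lambda$ values of $r$ such that some $Q\in\mathcal F$ of side $r$ lies within distance $N^2r$ of $z$.*

*Then $\mathcal B_\delta(\mu,\Lambda)\le N^{-10\kappa}$.*

Roughly, (H2) says that typical slices of $\mu$ are at least $\alpha$-dimensional, and (H3)–(H4) provide many efficient $\alpha$-dimensional covers of them.

In the rest of this section we deduce Theorems 1.1 and 1.4. We return to $\mu,\nu$ in standard position, and write $\mathcal B_k=\mathcal B_{2^{-k}}$.

### 3.1. Counting dense scales

Let $A=1+\max\{A_0(\alpha),A_0(s)\}$. Let $o$ be one of the objects $z$, $x$, $\ell$. Its *index at time $k$* is the least integer $h\ge1$ such that
$$\#\{j\le k:\theta_j(o)\ge2^{-g}\}\le g^A\qquad\text{for all integers }g\ge h.$$
The index is finite, and non-decreasing in $k$.

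Let $Z_{h,k}$, $X_{h,k}$, $L_{h,k}$ be the sets of $z$, $x$, $\ell$ with index at most $h$. They are empty for $h=0$. Put $\mu_{h,k}=\mu|_{Z_{h,k}}$ and $\nu_{h,k}=\nu|_{X_{h,k}}$. Since $\theta_j(\ell_x(b))\ge\theta_j(x)$, we have $\tilde\nu|_{L_{h,k}}\le\tilde\nu_{h,k}$.

The densities of points are at most $1$. Hence, for $z\in Z_{h,k}$ and $x\in X_{h,k}$,
$$\sum_{j\le k}\theta_j(z)^{1/2}+\sum_{j\le k}\theta^*_j(x)^{1/2}\lesssim h^A.\tag{3.1}$$
So Lemma 2.3 applies to $\mu_{h,k},\nu_{h,k}$ with $P\sim h^A$. Also, (2.6) and Cauchy–Schwarz give
$$\sum_k\mathcal B_k(\mu_{h,k},\tilde\nu_{h,k})\lesssim h^A.\tag{3.2}$$
Only a few scales contribute significantly to this sum:

**Lemma 3.2.** *Let $g\ge h$ and $\sigma\in(0,1)$. There is a set $\mathcal K\subset\mathbb N$ with $\#\mathcal K\lesssim g^{A+1}/\sigma$ such that, for any disjoint Borel sets $S_1,\dots,S_R$,*
$$\sum_{k\notin\mathcal K}\sum_i\mathcal B_k(\mu_{h,k}|_{S_i},\tilde\nu_{h,k})\lesssim g^{A+1}(\sigma+R2^{-g/4}).$$

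*Proof.* Split $\mu_{h,k}$ into a light part, where $\theta_k<2^{-g}$, and a heavy part of mass $p_k$. Split $\nu_{h,k}$ likewise using $\theta_k^*$, with heavy mass $p_k'$. By (2.6), (3.1) and Cauchy–Schwarz, the terms involving a light part sum to $\lesssim R2^{-g/4}h^A$.

If $\theta_k^*(x)\ge2^{-g}$, then $\theta_j(x)\gtrsim2^{-g}$ for some $j\in[k-O(g),k]$. So the definition of the index gives $\sum_k(p_k+p_k')\lesssim g^{A+1}$. Let $\mathcal K=\{k:p_k\ge\sigma\}$. By the first bound in (2.6), the remaining terms sum to $\lesssim\sum_{k\notin\mathcal K}p_kp_k'\lesssim\sigma g^{A+1}$. ∎

### 3.2. Summing over scales

**Proposition 3.3.** *There is $\gamma=\gamma(t)>0$ such that, for all $h\ge1$,*
$$\sum_k\mathcal B_k(\mu|_{Z_{h,k}\setminus Z_{h-1,k}},\tilde\nu|_{L_{h,k}})+\sum_k\mathcal B_k(\mu_{h,k},\tilde\nu|_{L_{h,k}\setminus L_{h-1,k}})\lesssim2^{-\gamma h}.$$

*Proof.* By (3.2) we may assume that $h$ is large. It suffices to bound each individual term by $C2^{-c'h}$ for some $c'>0$. Indeed, Lemma 3.2 with $g=h$, $R=1$ and $\sigma=2^{-c'h/2}$ then bounds the sums.

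Fix $k$, and let $\delta=2^{-k}$ and $V=2^h$. By Lemma 2.3(a) we may discard the lines with $U_k>V$. Let $\mu',\Lambda'$ be the two remaining measures in the term under consideration. Take $\lambda=\lceil2/\kappa\rceil h$ and $n=(h-1)^A$, so that $2^h\le N^{\kappa/2}$.

- For a term of the first sum, we apply Theorem 3.1 to $(\mu',\Lambda')$ with exponent $\alpha$. Put $\Omega=Z_{h,k}\setminus Z_{h-1,k}$.
- For a term of the second sum, we exchange points and lines, and apply it to $(\Lambda',\mu')$ with exponent $s$. Put $\Omega=L_{h,k}\setminus L_{h-1,k}$.

In both cases (H1) follows from (2.4) and the bounds $\mu'(q)\lesssim\delta^t$, $\Lambda'(q)\le V\delta^{1+s}$. In the first case (H2) follows from Lemma 2.3(b). In the second it follows from Lemma 2.3(c), since $\int\rho_\delta\Lambda'\,d\mu'\lesssim1$.

Let $\mathcal F$ consist of the dyadic squares $Q$ of side $2^{-j}$, $0\le j\le k$, which contain some $o_Q\in\Omega$ with $\theta_j(o_Q)\ge2^{-h}$. The elements of $\Omega$ have index exactly $h$, so each lies in at least $n$ of these squares.

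Suppose that $o\in\Omega$ is within $N^22^{-j}$ of a square of $\mathcal F$ with side $2^{-j}$. Then either $j\le2\lambda+3$, or $\theta_{j-2\lambda-3}(o)\gtrsim2^{-h}N^{-4}$. Since $o$ has index $h$, this happens for $O(h^A)\le n\lambda$ values of $j$. This proves (H4).

It also follows that, for a fixed $C$, the dilates $CQ$ with $Q\in\mathcal F$ have overlap $O(h^A)$. To see this, apply the previous count to $o_Q$, where $Q$ is a smallest square whose dilate contains a given point.

It remains to check (H3). In the first case, (2.4) gives
$$r_Q^\alpha\Lambda'(Q^{(3)})\lesssim r_Q^t\le2^h\mu(5Q).$$
In the second case,
$$r_Q^s\mu'(Q^{(3)})\le2^h(\mu\times\nu)\{(z,x):|[z,o_Q]|\le5r_Q,\ |[x,o_Q]|\le2r_Q\},$$
and the line through any such pair $(z,x)$ belongs to $CQ$. In both cases the sum over $\mathcal F$ is $\lesssim2^hh^A$, which proves (H3). Theorem 3.1 now gives $\mathcal B_k(\mu',\Lambda')\le2^{-20h}$. ∎

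The products of sets in Proposition 3.3 cover all pairs $(z,\ell)$. Summing over $h$, we obtain
$$\sum_k\mathcal B_k(\mu,\tilde\nu)\lesssim1,\tag{3.3}$$
which contains (1.4).

### 3.3. Proofs of Theorems 1.4 and 1.1

The exceptional set in Theorem 1.4 is Borel. If it had positive $\mathcal H^s$ measure, it would support a non-zero $s$-Frostman measure $\nu$. So it suffices to prove the conclusion $\nu$ almost everywhere, for every such $\nu$.

In Theorem 1.1 we may replace $B$ by the compact support of a non-zero $t$-Frostman measure $\mu$. The exceptional set is then Borel, because the Hausdorff content of $B\cap\ell$ is upper semicontinuous in $\ell$. So the same reduction applies.

The set $\{(z,x):z\ne x\}$ is a countable union of products of small, distant discs. After a similarity and a normalisation, we may therefore assume that $\mu,\nu$ are in standard position.

*Absolute continuity.* For an interval $J$, let $\mu_J$ be the restriction of $\mu$ to heights in $J$. By (3.3), the functions $\int\varphi_{2^{-k}}([z,\cdot])\,d\mu_J(z)$ converge to a limit $D_J$, with increments summable in $L^1(\tilde\nu)$.

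Write $[z,\ell_x(b)]=(v-v_x)(b-b_x(z))$, so that $b_x$ is $\pi_x$ in different coordinates. Along the pencil through $x$, the same functions converge as distributions to the image of $(v-v_x)^{-1}\mu_J$ under $b_x$. Thus, for $\nu$ almost every $x$, this image has density $D_J(\ell_x(b))$. Taking $J=\mathbb R$ proves Theorem 1.4. ∎

*Slices.* Disintegrate $(v-v_x)^{-1}\mu$ over $db$. This gives measures $\mu_{x,b}$ on $\operatorname{spt}\mu\cap\ell_x(b)$ which assign mass $D_J(\ell_x(b))$ to the heights in each dyadic interval $J$. For $\nu$ almost every $x$, they are non-zero for positively many $b$.

Fix $\tau\in(0,\alpha)$, and let $r=2^{-j}$. Let $M_j(\ell)$ be the sum of the $\lceil r^{-\tau}\rceil$ largest numbers $D_J(\ell)$ with $|J|=r$. We claim that
$$\int M_j\,d\tilde\nu\lesssim_\tau r^{c''}\qquad\text{for some }c''=c''(t,\tau)>0.\tag{3.4}$$
The sum of the $\lceil r^{-\tau}\rceil$ largest absolute values is a norm on sequences. We may therefore estimate separately the terms in
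$$D_J=\int\varphi_r([z,\cdot])\,d\mu_J+\sum_{k>j}R_{2^{-k}}\mu_J.$$
The first term is $O(r^\alpha)$ by the Frostman condition, so it contributes $O(r^{\alpha-\tau})$.

Put $h=\lceil2j/\gamma\rceil$. Apply Proposition 3.3 to each $J$ separately, and sum over the indices larger than $h$. The pairs $(z,\ell)\notin Z_{h,k}\times L_{h,k}$ then contribute $\lesssim r^{-1}2^{-\gamma h}\le r$ in total.

For the other pairs, use Lemma 3.2 with $g=\max\{h,8j\}$ and $\sigma=r^\epsilon$. The scales outside $\mathcal K$ contribute $\lesssim j^Cr^\epsilon$. For each of the $O(j^Cr^{-\epsilon})$ scales in $\mathcal K$, apply Lemma 2.3 with $V=r^{-(\alpha-\tau)/2}$. By (a), the lines with $U_k>V$ contribute $\lesssim j^CV^{-c}$. By (b) and Cauchy–Schwarz, the other lines contribute $\lesssim r^{-\tau/2}(j^CVr^\alpha)^{1/2}$. Choosing $\epsilon$ small proves (3.4).

Hence $\sum_jM_j<\infty$ almost everywhere. An $\mathcal H^\tau$ null set of heights can be covered, for every $j_0$, using at most $2^{j\tau}$ dyadic intervals of each length $2^{-j}$ with $j\ge j_0$. So almost every $\mu_{x,b}$ vanishes on $\mathcal H^\tau$ null sets. Letting $\tau\uparrow\alpha$ along a sequence proves Theorem 1.1. ∎

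## 4. Counting almost maximal Fourier coefficients

The next three sections prove Theorem 3.1. Throughout, $N=2^\lambda$ is large.

For a probability measure $\sigma$ on $[0,1)$, a dyadic number $R\ge1$, and an interval $Y$ of length $O(R)$, Plancherel's theorem gives
$$\int_Y|\hat\sigma|^2\lesssim R\sum_{|J|=1/R}\sigma(J)^2.\tag{4.1}$$
Here and below $J$ is dyadic. Since $\hat\sigma$ has spectrum in a unit interval, the same bound holds for the sum of $|\hat\sigma|^2$ over a $1$-separated subset of $Y$. We need an improvement at points where $|\hat\sigma|$ is very close to $1$.

**Lemma 4.1.** *For $\beta\in(0,1)$ and $C_1\ge1$ there is $C_2$ such that the following holds for large $N$ and dyadic $T\ge N$. Let $\tau$ be a probability measure on $[0,1)$, carried by at most $N^\beta$ dyadic intervals of length $1/N$. Assume that $\tau(J)\le1/N$ whenever $|J|=1/T$. If $\Gamma\subset[-T,T]$ is $1$-separated and $1-|\hat\tau|^2\le\lambda^{-C_2}$ on $\Gamma$, then*
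$$\#\Gamma\le\lambda^{-C_1}\,T\mathcal N,\qquad\text{where }\ \mathcal N=\sum_{|J|=1/T}\tau(J)^2.$$

*Proof.* For a probability measure $\sigma$, let
$$d_\sigma(y)=(1-|\hat\sigma(y)|^2)^{1/2}=2^{-1/2}\,\|e^{2\pi iy(v-v')}-1\|_{L^2(\sigma\times\sigma)}.$$
This function is even, continuous and subadditive, and $d_\sigma(y)\lesssim|y|\operatorname{diam}\operatorname{spt}\sigma$. Write $\tau_X$ for the normalised restriction of $\tau$ to $X$. Then $d_{\tau_X}\le d_\tau/\tau(X)$. Jensen's inequality gives $\sum_J\tau(J)d_{\tau_J}^2\le d_\tau^2$ for disjoint intervals $J$.

Take a dyadic $\varepsilon\sim\lambda^{-C_2/2}$ such that $d_\tau\le\varepsilon$ on $\Gamma$, and let $\beta'=(1+\beta)/2$.

*Choosing a scale.* At least half of $\tau$ lies in $1/N$-intervals of mass at least $N^{-\beta}/2$. Consider the ancestors of such an interval with lengths $\varepsilon^{-i}/N\le1$, $i\ge0$. Since $N$ is large, the mass grows by a factor at most $\varepsilon^{-\beta'}$ at some step.

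By pigeonholing, we find $\varrho\in[1/N,\varepsilon]$, $p\ge N^{-\beta}/4$, and a family $\mathcal J$ of $\varrho$-intervals with three properties:

- each $J\in\mathcal J$ has mass in $[p,2p]$;
- its ancestor of length $\varrho/\varepsilon$ has mass at most $2\varepsilon^{-\beta'}p$;
- the union $X$ of $\mathcal J$ has $\tau(X)\gtrsim\lambda^{-2}$.

Put $R=\varepsilon/\varrho\ge1$. If $C_2$ is large, then $|\hat\tau_X|^2\ge\frac12$ on $\Gamma$. By the discrete form of (4.1),
$$\#(\Gamma\cap Y)\lesssim\lambda^2R\varepsilon^{-\beta'}p\qquad\text{whenever }|Y|=R.\tag{4.2}$$

*Packing translates.* We have $\#\mathcal J\gtrsim1/(\lambda^2p)$. By Chebyshev's inequality, some $J\in\mathcal J$ satisfies both
$$\sum_{y\in\Gamma}d_{\tau_J}(y)^2\lesssim\lambda^2\varepsilon^2\,\#\Gamma\qquad\text{and}\qquad\sum_{|J'|=1/T}\tau_J(J')^2\lesssim\lambda^2\mathcal N/p.$$
Write $d=d_{\tau_J}$. Then $d\lesssim\lambda\varepsilon$ on a set $\Gamma'\subset\Gamma$ with $\#\Gamma'\ge\#\Gamma/2$. Hence $d\le\varepsilon':=C\lambda\varepsilon$ on $Z=\Gamma'+[-R,R]$.

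Every $1/T$-interval has $\tau_J$ measure at most $4N^{\beta-1}$. By (4.1), $d$ therefore reaches $\frac12$ somewhere in $[0,T]$. The intermediate value theorem provides $y_i\in[0,T]$ with $d(y_i)=3i\varepsilon'$, for $0\le i\le1/(6\varepsilon')$. By subadditivity, the sets $y_i+Z$ are disjoint, and $d\le\frac34$ on them. Applying (4.1) to $\tau_J$ on $[-3T,3T]$ gives
$$|Z|\lesssim\lambda^3\varepsilon\,T\mathcal N/p.$$
Now $\Gamma'$ meets at most $|Z|/R$ dyadic intervals of length $R$. So (4.2) gives $\#\Gamma\lesssim\lambda^5\varepsilon^{1-\beta'}T\mathcal N$. Take $C_2$ large. ∎

## 5. A decomposition at one dense scale

Assume the hypotheses of Theorem 3.1, and set
$$\beta=\tfrac{1+\alpha}2,\qquad D=\lceil1+4/\alpha\rceil,\qquad T=N^D,\qquad\eta=\lambda^{-100D}.$$

We measure amplitudes in horizontal windows of width $T^2\delta$. Fix an even function $w$ with spectrum in $[-1,1]$ such that $w(X)\sim(1+|X|)^{-2}$ and $|w'|\lesssim w$. For example, convolve $(1+|X|)^{-2}$ with a suitable non-negative Schwartz function. For $\ell=(a,b)$, define
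$$\|F\|_\ell=\|w(X)F(a+T^2\delta X,b)\|_{L^2(dX)}.$$
Define $\|F\|_{\ell,\rm loc}$ in the same way, with $\mathbf 1_{[-1,1]}$ in place of $w$. The decay of $w$ and Minkowski's inequality give
$$\|F\|_{(a+T^2\delta X,b)}\lesssim(1+|X|)^2\|F\|_{(a,b)},\tag{5.1}$$
$$\|\rho_\delta\mu'\|_\ell\lesssim T\int w_{T^2\delta}([z,\ell])\,d\mu'(z).\tag{5.2}$$

**The setting.** Let $r\ge T^{20}\delta$, let $I$ be a dyadic square of side $Nr$, and let $\mathcal Q_I$ be a family of dyadic subsquares of side $r$. Let $\mu_I$ be the restriction of $\mu$ to their union. Cut $I$ horizontally in three ways: into $N$ *rows*, into $T$ *strips* $j$, and into $T^{10}$ *fine strips* $i$.

Suppose that for each fine strip $i$ we are given a function $f_i$ with $|f_i|\le\rho_\delta(\mu_I|_i)$. Assume that $f_i$ has heights within $5Nr/T^{10}$ of those of $i$, and that $\frac13\le\delta|\xi|\le3$ on its spectrum. Put
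$$F=\sum_if_i,\qquad f_j=\sum_{i\subset j}f_i,\qquad\mathbf a(\ell)=\sum_i\|f_i\|_\ell,\qquad E=\sum_j\|f_j\|_*^2.$$
Let $K_c(\ell)=\#\{Q\in\mathcal Q_I:\ell\in Q^{(c)}\}$. Finally, define an error term
$$\mathbf e(\ell)=\int w_{T^2\delta}([z,\ell])\big(T^{-3}+T^2\,\mathbf 1_{\{|[z,\ell]|>T^{20}\delta\}}\big)\,d\mu_I(z).$$

**Lemma 5.1.** *There are $C_3=C_3(\alpha)$ and a decomposition $F=G+H+W$ with the following properties. Each part has the form $\sum_j\chi_jf_j$ with functions $0\le\chi_j\le1$, and is adapted to $(I,\mu_I)$. The range of $\delta|\xi|$ on the spectrum grows by at most $2/T^2$. Moreover:*

*(a) $\|G\|_2^2\le\eta E$ and $\|W\|_2^2\lesssim E+N^{-5}\delta^\alpha\|\mu_I\|$.*

*(b) If $|b|\le1$, then $\|H\|_{\ell,\rm loc}\lesssim\eta\,\mathbf a(\ell)+\lambda^{2C_3}(\mathbf a(\ell)-\|F\|_\ell)+\mathbf e(\ell)$.*

*(c) $|W|\le N\big(\sum_j\rho_\delta(\mu_I|_j)^2\big)^{1/2}+\big(\mathbf 1_{\{K_3>N^\beta\}}+N^{-1}\big)\rho_\delta\mu_I$.*

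*Proof.* Let $v_I$ be the height of the base of $I$. On the space of lines use the coordinates
$$X=\frac{a+v_Ib}{T^2\delta},\qquad Y=\frac{Nr\,b}{\delta}.$$
Moving $\ell$ by $(X,Y)$ changes $[z,\ell]$ by at most $\delta(T^2|X|+|Y|)$ for $z\in I$. Write the height of the base of the fine strip $i$ as $v_i=v_I+Nr\upsilon_i$, where $\upsilon_i\in[0,1)$.

**Step 1: rotating a line translates the pieces.** Call $\ell$ *significant* if $\mathbf a(\ell)>\mathbf e(\ell)$. Fix a significant line, take it as the origin of the coordinates $(X,Y)$, and abbreviate $\mathbf a=\mathbf a(\ell)$. Define vectors in $L^2(dX)$, and a unitary group, by
$$u_i^Y(X)=w(X)f_i(X,Y),\qquad u_i=u_i^0,\qquad\mathsf U_yu(X)=u(X+y/T^2).$$
We claim that
$$\sum_i\|u_i^Y-\mathsf U_{\upsilon_iY}u_i\|\lesssim\Big(1+\frac{|Y|}{T^2}\Big)^{12}\frac{|Y|}{T^2}\,\mathbf a.\tag{5.3}$$

To see this, restrict $f_i$ to a line on which $a+v_ib$ is constant, parametrised by $Y$. The restriction has spectrum in $[-CT^{-10},CT^{-10}]$. Its majorant $\rho_i=\rho_\delta(\mu_I|_i)$ changes along the same line by a factor at most $(1+|Y|/T^{10})^{10}$. Differentiating a reproducing kernel, we get
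$$|f_i(X,Y)-f_i(X',0)|\lesssim\frac{|Y|}{T^{10}}\Big(1+\frac{|Y|}{T^{10}}\Big)^{10}\rho_i(X',0),\qquad X'=X+\upsilon_iY/T^2.$$
Also $|w(X)-w(X')|\lesssim|X-X'|(1+|X-X'|)^2w(X')$. Finally, $\sum_i\|\rho_i\|_\ell\lesssim T^4\mathbf a$ by (5.2) and significance. These three facts give (5.3).

**Step 2: the waste $W$.** Let $\Psi\ge0$ be a Schwartz function on $\mathbb R^2$ with integral $1$ and spectrum in the unit disc. Let $\Psi^T(X,Y)=T^{-1}\Psi(X,Y/T)$. Put $\mathbf a_j(\ell)=\sum_{i\subset j}\|f_i\|_\ell$, and, with the convention $0/0=0$,
$$m_j=\Big(\mathbf 1_{\{|b|\le3/2\}}\max\Big\{\mathbf 1_{\{K_2>N^\beta\}},\ \min\{1,N^2\mathbf a_j/\mathbf a\}\Big\}\Big)*\Psi^T,\qquad W=\sum_jm_jf_j.$$

We have $m_j\le m^0+m_j'$, where $m^0=\mathbf 1_{\{K_2>N^\beta\}}*\Psi^T$, $0\le m_j'\le1$ and $\sum_jm_j'\le N^2$. Since $r\ge T^{20}\delta$, we also have $m^0\le\mathbf 1_{\{K_3>N^\beta\}}+N^{-1}$. Cauchy–Schwarz gives (c).

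Multiplication by $m_j$ changes heights by $O(Nr/T)$. So the spectra of the functions $m_jf_j$ have bounded overlap, and $\|W\|_2^2\lesssim\sum_j\|m_jf_j\|_2^2$. The region $|b|\le2$ contributes at most $E$ to this sum.

For $|b|>2$ we have $m_j\lesssim(|b|Nr/(T\delta))^{-10}$ and $\sum_j\int|f_j|^2da\lesssim\|\mu_I\|^2/\delta$. Since $\|\mu_I\|\le N^\kappa\delta^{1+\alpha}(Nr/\delta)^2$ by (H1), the bound for $W$ in (a) follows.

**Step 3: the parts $G$ and $H$.** Let $\varepsilon=\lambda^{-C_3}$. Call a strip $j$ *dominant* at $\ell$ if $\mathbf a_j(\ell)\ge N^{-3/2}\mathbf a(\ell)$. Call a line $\ell$ with $|b|\le1$ *resonant* if

1. it is significant;
2. $\|F\|_\ell\ge(1-\varepsilon^2)\mathbf a(\ell)$;
3. $K_1(\ell)\le N^\beta$;
4. the sum of $\mathbf a_j(\ell)$ over the non-dominant strips is at least $\eta\,\mathbf a(\ell)$.

Let $\mathcal T$ be the open $\eta^{-1}$-neighbourhood of the resonant set in the coordinates $(X,Y)$. Put
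$$P=\mathbf 1_{\mathcal T}*\Psi,\qquad G=P(F-W),\qquad H=(1-P)(F-W).$$
The assertions about spectra follow from the spectra of $\Psi$ and $\Psi^T$.

We check (b). We always have $\|H\|_{\ell,\rm loc}\lesssim\mathbf a(\ell)$, which is enough if condition 1 or 2 fails. If $\ell$ is resonant, then $1-P\lesssim\eta$ on the local window, and (b) holds.

In the remaining cases, consider the box $\{|X|\le\eta^{-1},\,|Y|\le T\eta^{-1}\}$ around $\ell$. If condition 3 fails, then $K_2>N^\beta$ on this box. So $1-m_j\lesssim\eta$ on the local window for all $j$.

Suppose finally that condition 1 holds and condition 4 fails. By (5.1) and (5.3), every strip dominant at $\ell$ satisfies $\mathbf a_j/\mathbf a\gtrsim\eta^4N^{-3/2}\gg N^{-2}$ on the box. So $1-m_j\lesssim\eta$ on the local window for these strips. The other strips contribute $\lesssim\eta\,\mathbf a(\ell)$. This proves (b).

**Step 4: counting resonant lines.** Partition the $(X,Y)$-plane into cells of size $1\times c_0T$, where $c_0$ is a small dyadic constant. Consider a cell containing a resonant line. Take this line as the origin, and use the notation of Step 1.

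Call a strip $j$ *good* if it is non-dominant, if $\|f_j\|_\ell\ge\mathbf a_j/2$, and if its row contains a square $Q\in\mathcal Q_I$ with $\ell\in Q^{(1)}$. The strips failing the second requirement have total amplitude at most $2\varepsilon^2\mathbf a$, by condition 2. Those failing the third have total amplitude $\lesssim\mathbf a/T$, by (5.2) and significance. So the good strips have total amplitude at least $\eta\mathbf a/2$.

Let $\tau$ be the probability measure proportional to $\sum\|u_i\|\delta_{\upsilon_i}$, summed over the fine strips inside good strips. By conditions 3 and 4, it satisfies the hypotheses of Lemma 4.1.

Let $e$ be the unit vector in the direction of $\sum_iu_i$. Condition 2 and Cauchy–Schwarz give
$$\sum_i\big\|u_i-\|u_i\|e\big\|\lesssim\varepsilon\mathbf a.$$
Let $(X,Y)$ be another resonant line in the cell. Its amplitude is comparable to $\mathbf a$, by (5.1) and (5.3), and its vectors satisfy the analogous inequality. They are carried to the vectors $u_i^Y$ by one translation, followed by multiplication by one function comparable to $1$. Together with (5.3), this gives a unit vector $e'$ and numbers $c_i\ge0$ such that
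$$\sum_i\|\mathsf U_{\upsilon_iY}u_i-c_ie'\|\lesssim\varepsilon\mathbf a.$$
Comparing norms, we may take $c_i=\|u_i\|$. It follows that $\int\|\mathsf U_{\upsilon Y}e-e'\|\,d\tau(\upsilon)\lesssim\varepsilon/\eta$.

The spectral measure $\varsigma$ of $e$ for the group $\mathsf U$ is supported on $\frac14\le|\xi|\le4$. We obtain
$$\int(1-|\hat\tau(\xi Y)|^2)\,d\varsigma(\xi)=\frac12\iint\|\mathsf U_{\upsilon Y}e-\mathsf U_{\upsilon'Y}e\|^2\,d\tau\,d\tau\lesssim\varepsilon/\eta.$$
Let $\Gamma$ be a maximal $4$-separated set of $Y$-coordinates of resonant lines in the cell. For some $\xi$, at least half of the points of $\Gamma$ satisfy $1-|\hat\tau(\xi Y)|^2\lesssim\varepsilon/\eta$. If $C_3$ is large, Lemma 4.1 gives
$$\#\Gamma\le\eta^{44}\,T\sum_j\tau(j)^2\lesssim\eta^{42}\,T\mathbf a^{-2}\sum_{j\text{ good}}\mathbf a_j^2.\tag{5.4}$$

For a good strip $j$ and $|Y|\le c_0T$, we have
$$\Big\|\sum_{i\subset j}\mathsf U_{\upsilon_iY}u_i\Big\|\ge\|f_j\|_\ell-Cc_0\mathbf a_j\ge\mathbf a_j/4.$$
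The total error in (5.3) is $O(\mathbf a/T)$. This is much smaller than $(\sum_{\rm good}\mathbf a_j^2)^{1/2}\gtrsim\eta\mathbf a/\sqrt T$. So $\sum_j\|f_j\|_{\ell'}^2\gtrsim\sum_{\rm good}\mathbf a_j^2$ for every line $\ell'$ in the cell. Thus (5.4) becomes
$$\mathbf a^2\,\#\Gamma\lesssim\eta^{42}\iint_{\rm cell}\sum_j\|f_j\|^2_{\ell'}\,dX\,dY.\tag{5.5}$$

**Step 5: the norm of $G$.** Choose one resonant line from each unit square which contains any, and call this set $\mathcal L$. Then
$$P\lesssim\eta^{-40}\sum_{\ell\in\mathcal L}(1+|\cdot-\ell|)^{-40}.$$
We have $|F-W|\le\sum_i|f_i|$. By (5.3), $\mathbf a(\ell+(0,Y))\lesssim(1+|Y|)^{13}\mathbf a(\ell)$ for $\ell\in\mathcal L$. Therefore
$$\iint|G|^2\,dX\,dY\lesssim\eta^{-40}\sum_{\ell\in\mathcal L}\mathbf a(\ell)^2.$$
Each cell contains $O(\#\Gamma)$ lines of $\mathcal L$, all with comparable amplitudes. The cells meeting $\mathcal L$ lie in $\{|b|\le2\}$. Summing (5.5) over them gives $\|G\|_2^2\lesssim\eta^2E$, which completes (a). ∎

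## 6. Proof of the discretised theorem

We keep the constants of Section 5, and put
$$m=\lfloor n/\lambda^3\rfloor,\qquad M=\Big\lceil\frac{\lambda}{10\log_2\lambda}\Big\rceil.$$
Choose $A_0$ so large that $\lambda^{2C_3}/m\le\eta$. Note that
$$2^M=N^{o(1)},\qquad\lambda^M\le\lambda N^{1/10},\qquad\eta^{M/2}\le T^{-5}.\tag{6.1}$$

### 6.1. A tree of squares

Delete from $\mathcal F$ the squares with side larger than $1/N$ or smaller than $T^{20}\delta$. Each point loses $O(\lambda)$ squares. Sort the remaining squares by the residue of $\log_2r_Q$ modulo $10\log_2T$. Split $\mu$ into $O(\lambda)$ parts, according to the most frequent residue at each point.

It now suffices to prove $\mathcal B_\delta(\mu,\Lambda)\le N^{-15\kappa}$ in the following situation:

- all ratios of sides in $\mathcal F$ are powers of $T^{10}$;
- all squares of $\mathcal F$ have positive $\mu$ measure;
- almost every point lies in $\gtrsim n/\lambda$ squares of $\mathcal F$, hence in more than $mM$ of them.

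The upper bounds in (H1)–(H4) still hold.

The *rank* of $Q\in\mathcal F$ is the number of squares of $\mathcal F$ which strictly contain it. The dyadic ancestor $I$ of $Q$ with side $Nr_Q$ is called a *node*. Let $\mathcal Q_I$ consist of the squares of $\mathcal F$ in $I$ with side $r_I/N$, and define $\mu_I$ as in Section 5. The squares of $\mathcal Q_I$ all have the same rank, which we assign to $I$. Let $\mathcal I_p$ be the set of nodes of rank $p$.

For $p\le mM$ we have $\mu=\sum_{I\in\mathcal I_p}\mu_I$. Each node $I'\in\mathcal I_{p+1}$ has a unique parent $I\in\mathcal I_p$. It lies in one square of $\mathcal Q_I$, and in one fine strip of $I$.

A *system of rank $p$* is a family $\mathbf F=(F_I)_{I\in\mathcal I_p}$ in which $F_I$ is adapted to $(I,\mu_I)$. Its sum is denoted by $\Sigma\mathbf F$. Let $\Lambda^w$ be the convolution of $\Lambda$ with $w_{T^2\delta}$ in the variable $a$. Define the energy and the amplitude of a system by
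$$\mathcal E(\mathbf F)=\max_{\mathcal P}\sum_{\mathcal G\in\mathcal P}\Big\|\sum_{I\in\mathcal G}F_I\Big\|_*^2,\qquad\mathcal A(\mathbf F)=\int\sum_I\|F_I\|_\ell\,d\Lambda^w(\ell),$$
where $\mathcal P$ ranges over the partitions of $\mathcal I_p$. The quantity $\mathcal E^{1/2}$ is a seminorm. Summing over descendants turns a system into one of any lower rank, without increasing $\mathcal E$ or $\mathcal A$.

### 6.2. Averaging over $m$ ranks

**Lemma 6.1.** *Let $\mathbf F$ be a system of rank $p+m\le mM$, with $\frac13\le\delta|\xi|\le3$ on its spectra. There are systems $\mathbf G,\mathbf H,\mathbf W$ of rank $p$ with $\Sigma\mathbf F=\Sigma\mathbf G+\Sigma\mathbf H+\Sigma\mathbf W$ such that*
$$\mathcal E(\mathbf G)\le\lambda^5\eta\,\mathcal E(\mathbf F)+N^{-3}\delta^\alpha,\qquad\mathcal A(\mathbf G)\le\mathcal A(\mathbf F),$$
$$\mathcal E(\mathbf H)\le\lambda^5\mathcal E(\mathbf F)+N^{-3}\delta^\alpha,\qquad\mathcal A(\mathbf H)\le\lambda\eta\,\mathcal A(\mathbf F)+T^{-2},$$
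*and $\int|\Sigma\mathbf W|\,d\Lambda\le N^{-20\kappa}$. The range of $\delta|\xi|$ grows by at most $2/T^2$.*

*Proof.* Let $\mathcal I$ be the set of nodes with rank in $[p,p+m)$. For $I\in\mathcal I$, let $F_I$ be the sum of the given functions over the descendants of $I$. Split $F_I=\sum_if_i$ according to the fine strips containing the children of $I$. Lemma 5.1 gives $F_I=G_I+H_I+W_I$. We denote the associated quantities by $\mathbf a_I$, $E_I$ and $\mathbf e_I$.

The component of $\mathbf G$ at $I_0\in\mathcal I_p$ is $m^{-1}\sum G_I$, summed over $I_0$ and its descendants in $\mathcal I$. Define $\mathbf H$ and $\mathbf W$ in the same way. These are systems, and they add up to the rank $p$ version of $\mathbf F$.

*Energy.* Join two nodes by an edge if their distance is less than $1000$ times the larger side. By (H4), each node is joined to $O(n\lambda)$ nodes of equal or larger size. Colouring greedily from the largest nodes down, we split $\mathcal I$ into $O(n\lambda)$ classes without internal edges.

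Each rank partitions $\mu$. So by Lemma 2.1 and (H1), the sum of $m^{-2}|\langle G_I,G_{I'}\rangle|$ over all pairs of distinct nodes not joined by an edge is
$$\lesssim\delta^{-1}\iint_{|z-z'|\ge N\delta}\Big(\frac{|z-z'|}\delta\Big)^{-8}d\mu\,d\mu\lesssim N^{\kappa-6}\delta^\alpha.$$
Cauchy–Schwarz over the colours now gives
$$\mathcal E(\mathbf G)\lesssim n\lambda\Big(m^{-2}\sum_{I\in\mathcal I}\|G_I\|_2^2+N^{\kappa-6}\delta^\alpha\Big),$$
and the same holds for $\mathbf W$. We have $\sum_IE_I\le m\,\mathcal E(\mathbf F)$, $n\lambda/m\lesssim\lambda^4$ and $n\le N$. So Lemma 5.1(a) gives the bound for $\mathcal E(\mathbf G)$. It also gives $\mathcal E(\mathbf W)\lesssim\lambda^4\mathcal E(\mathbf F)+N^{-4}\delta^\alpha$. The bound for $\mathcal E(\mathbf H)$ follows from the triangle inequality.

*Amplitude.* The quantity $\mathbf a_I(\ell)$ is at most the sum of $\|F_{I'}\|_\ell$ over the children of $I$. This gives $\mathcal A(\mathbf G)\le\mathcal A(\mathbf F)$. It also makes the losses telescope:
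$$\sum_{I\in\mathcal I}\big(\mathbf a_I(\ell)-\|F_I\|_\ell\big)\le\sum_{I\in\mathcal I_{p+m}}\|F_I\|_\ell.$$
Since $w*w\lesssim w$, we have $\int\|H_I\|_\ell\,d\Lambda^w\lesssim\int\|H_I\|_{\ell,\rm loc}\,d\Lambda^w$. The last condition in (H1) shows that $\int\sum\mathbf e_I\,d\Lambda^w\lesssim N^\kappa T^{-3}$, when the sum is over one rank. Hence Lemma 5.1(b) gives
$$\mathcal A(\mathbf H)\lesssim(\eta+\lambda^{2C_3}/m)\,\mathcal A(\mathbf F)+N^\kappa T^{-3},$$
which implies the stated bound.

*Waste.* It suffices to bound $\sum_I\int|W_I|\,d\Lambda$ over one rank. Where $K_3=0$, we use $|W_I|\le\rho_\delta\mu_I$. There only the tail $|[z,\ell]|>T^{20}\delta$ of the kernel contributes. By (H1), this part and the term $N^{-1}\rho_\delta\mu_I$ in Lemma 5.1(c) give $O(N^{\kappa-1})$.

For the other two terms we use Cauchy–Schwarz, (H2) and (H3). The strips $j$ have width $r_QN/T$, so the square function, integrated over $\{K_3\ge1\}$, contributes at most
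$$N\cdot N^\kappa(N/T)^{\alpha/2}\le N^{\kappa-1}.$$
Since $\Lambda\{K_3>N^\beta\}\le N^{-\beta}\sum_{Q\in\mathcal Q_I}\Lambda(Q^{(3)})$, the remaining term contributes at most
$$(N^{\kappa-\beta})^{1/2}(N^{\kappa+\alpha})^{1/2}=N^{\kappa-(1-\alpha)/4}\le N^{-24\kappa}.\qquad∎$$

### 6.3. Iteration

Fix $|\phi|\le1$. Up to a constant factor, $F_I=R_\delta(\phi\mu_I)$ with $I\in\mathcal I_{mM}$ is a system. By (2.1), (5.2) and (H1), it has
$$\mathcal E\lesssim N^\kappa\delta^\alpha\qquad\text{and}\qquad\mathcal A\lesssim N^\kappa T.$$
Apply Lemma 6.1, set the waste aside, and apply the lemma again to both $\mathbf G$ and $\mathbf H$. Continue for $M$ rounds. The range of $\delta|\xi|$ starts in $[\frac12,2]$, so it stays in $[\frac13,3]$. The waste terms have total $L^1(\Lambda)$ norm at most $2^MN^{-20\kappa}$.

We are left with $2^M$ systems $\mathbf F'$, indexed by words in the letters $G$ and $H$.

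If a word has at least $M/2$ letters $G$, then by (6.1),
$$\mathcal E(\mathbf F')\lesssim\lambda^{5M}(\eta^{M/2}N^\kappa+MN^{-3})\delta^\alpha\lesssim N^{-2}\delta^\alpha.$$
Since $\delta\le T^{-20}$, (2.2) and (H1) give $\int|\Sigma\mathbf F'|\,d\Lambda\lesssim N^{-1/2}$.

Otherwise the word has at least $M/2$ letters $H$, and
$$\mathcal A(\mathbf F')\lesssim(\lambda\eta)^{M/2}N^\kappa T+MT^{-2}\lesssim MT^{-2}.$$
Bernstein's inequality gives $|F(\ell)|\lesssim T\|F\|_\ell$ for every adapted $F$. Together with (5.1), this shows that $\int|\Sigma\mathbf F'|\,d\Lambda\lesssim T\mathcal A(\mathbf F')\lesssim N^{-1}$.

Since $2^M=N^{o(1)}$, adding up all terms gives $\int|R_\delta(\phi\mu)|\,d\Lambda\le N^{-15\kappa}$. This proves Theorem 3.1. ∎

## 7. Sharpness of the gauge

*Proof of Theorem 1.3.* We use the lattice construction of [KM], keeping track of the constants.

Let $B_0=[0,1]^2$ and $\delta_0=1$. Suppose that $B_{k-1}$ is a union of $\delta_{k-1}^{-t}$ disjoint squares of side $\delta_{k-1}$. Let $n_k$ be a very large integer. From the middle half of each square, choose the same number $\sim(n_k\delta_{k-1})^2$ of points of $n_k^{-1}\mathbb Z^2$. Define $\delta_k$ so that the total number of chosen points is $\delta_k^{-t}$. Then
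$$n_k^2\delta_k^t\sim\delta_{k-1}^{t-2},\tag{7.1}$$
and $n_k\delta_k\to0$ as $n_k\to\infty$. Let $B_k$ be the union of the closed $\delta_k$-squares centred at the chosen points, and let $B=\bigcap_kB_k$.

Give mass $\delta_k^t$ to each square of $B_k$. A disc of radius $r\in[\delta_k,\delta_{k-1}]$ then has mass $\lesssim\delta_k^t(1+n_kr)^2\lesssim r^t$. So $\mathcal H^t(B)>0$.

Put $Q_k=(kn_k\delta_k)^{-1}$. Suppose that $|c-p/q|\le\delta_k$ for some integers $0\le p\le q$ with $1\le q\le Q_k$. Then $(u,v)\mapsto u+cv$ maps $B_k$ into the $O(\delta_k)$-neighbourhood of $(qn_k)^{-1}\mathbb Z\cap[0,2]$. This neighbourhood has length $O(1/k)$. Let $\Theta$ be the set of slopes $c$ for which this happens for infinitely many $k$. For every $c\in\Theta$, the projection of $B$ has zero length.

By (7.1), $Q_k^2\delta_k^{2-t}\sim k^{-2}\delta_{k-1}^{2-t}$, whatever the value of $n_k$. Since $\Phi(r)/r^{2-t}\to\infty$, we can choose $n_k$ so that $\Phi(\delta_k)\ge k/Q_k^2$. By Dirichlet's theorem, the intervals of radius $k/Q_k^2$ around the fractions above cover $[0,1]$, apart from a set of length $O(1/k)$. Thus the limit superior of the intervals $B(p/q,\Phi(\delta_k))$ has full measure in $[0,1]$.

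The mass transference principle [BV] states the following. If $\Phi(r)/r$ is monotone, $r_i\to0$, and $\limsup B(c_i,\Phi(r_i))$ has full Lebesgue measure in an interval, then $\limsup B(c_i,r_i)$ has the same $\mathcal H^\Phi$ measure in that interval as the interval itself. Hence $\mathcal H^\Phi(\Theta)\ge\mathcal H^\Phi([0,1])=\infty$. ∎

## References

[BV] V. Beresnevich and S. Velani, *A mass transference principle and the Duffin–Schaeffer conjecture for Hausdorff measures*, Ann. of Math. 164 (2006).

[BD] J. Bourgain and S. Dyatlov, *Spectral gaps without the pressure condition*, Ann. of Math. 187 (2018).

[Bu] R. E. G. Bushling, *Strong exceptional parameters for the dimension of nonlinear slices*, arXiv:2510.10844.

[DZ] S. Dyatlov and J. Zahl, *Spectral gaps, additive energy, and a fractal uncertainty principle*, Geom. Funct. Anal. 26 (2016).

[Fa1] K. J. Falconer, *Hausdorff dimension and the exceptional set of projections*, Mathematika 29 (1982).

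[Fa2] K. J. Falconer, *Seventy years of fractal projections*, arXiv:2602.22002.

[FR] Y. Fu and K. Ren, *Incidence estimates for $\alpha$-dimensional tubes and $\beta$-dimensional balls in $\mathbb R^2$*, J. Fractal Geom. 11 (2024).

[GSW] L. Guth, N. Solomon and H. Wang, *Incidence estimates for well spaced tubes*, Geom. Funct. Anal. 29 (2019).

[Ha] G. Halász, *Estimates for the concentration function of combinatorial number theory and probability*, Period. Math. Hungar. 8 (1977).

[Ka] R. Kaufman, *On Hausdorff dimension of projections*, Mathematika 15 (1968).

[KM] R. Kaufman and P. Mattila, *Hausdorff dimension and exceptional sets of linear transformations*, Ann. Acad. Sci. Fenn. Ser. A I Math. 1 (1975).

[Mar] J. M. Marstrand, *Some fundamental geometrical properties of plane sets of fractional dimensions*, Proc. London Math. Soc. (3) 4 (1954).

[Mat] P. Mattila, *Fourier Analysis and Hausdorff Dimension*, Cambridge University Press, 2015.

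[MO] P. Mattila and T. Orponen, *Hausdorff dimension, intersections of projections and exceptional plane sections*, Proc. Amer. Math. Soc. 144 (2016).

[O1] T. Orponen, *Slicing sets and measures, and the dimension of exceptional parameters*, J. Geom. Anal. 24 (2014).

[O2] T. Orponen, *A sharp exceptional set estimate for visibility*, Bull. Lond. Math. Soc. 50 (2018).

[O3] T. Orponen, *On the dimension and smoothness of radial projections*, Anal. PDE 12 (2019).

[O4] T. Orponen, *On the Hausdorff dimension of radial slices*, arXiv:2311.14481.

[Ve] V. Vergara, *Failure of endpoint integrability for orthogonal projections of Frostman measures*, arXiv:2611.39102.
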